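\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb M}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inlaw}{\xrightarrow{d}}

\begin{document}
\title{The $k$-cut model in random trees with arbitrary degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Berzunza, Cai and Holmgren found the limit law of the $k$-cut number of a conditioned Galton--Watson tree with finite offspring variance. They obtained convergence of moments when the offspring law has moments of every order. We remove both hypotheses. For every critical offspring law attracted to a stable law of index $\alpha\in(1,2]$, the rescaled $k$-cut number converges with all its moments to an explicit integral of the stable excursion, and the numbers of $r$-records converge jointly. We also prove a limit theorem for uniform trees with prescribed degrees. Both results rest on moment bounds that hold for every degree sequence. As applications, we treat $k$ growing with the tree at any speed, arbitrary critical offspring laws, the Cauchy case and subcritical trees with condensation.
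\end{abstract}

\section{Introduction and main results}

Cai, Devroye, Holmgren and Skerman \cite{CDHS} proposed the $k$-cut model to describe an attack on a network whose nodes fail only after several hits. The network is a rooted tree $\T_n$ with $n$ vertices, and $k\in\N$ is given. At each step, a uniformly chosen vertex of the current tree receives a cut. A vertex that has collected $k$ cuts is deleted along with its descendants, and the attack ends when the root is deleted. A vertex that receives at least $r$ cuts is called an \emph{$r$-record}, and $\K_r(\T_n)$ denotes the number of $r$-records. The \emph{$k$-cut number} is the total number of cuts,
\[
\K(\T_n)=\K_1(\T_n)+\dots+\K_k(\T_n).
\]

For $k=1$ this is the model of Meir and Moon \cite{MM}. Let $\T_n$ be a Galton--Watson tree conditioned to have $n$ vertices, whose offspring variable $\xi$ has mean $1$ and variance $\sigma^2\in(0,\infty)$. Extending work of Panholzer \cite{Pan}, Janson \cite{Jan06} proved that the $1$-cut number has a Rayleigh limit; see \cite{AD13,ABH,BM} for other approaches. For general $k$, Berzunza, Cai and Holmgren \cite[Theorem 1]{BCH} showed that
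\begin{equation}\label{eq:BCH}
\sigma^{-1/k}n^{-1+1/(2k)}\K(\T_n)\inlaw Z_{\rm CRT},
\end{equation}
where $Z_{\rm CRT}$ is specified by its moments. They obtained convergence of moments in \eqref{eq:BCH} under the assumption that $\E\xi^p<\infty$ for all $p$. Wang \cite{Wang} then constructed $Z_{\rm CRT}$ from the fragmentation of the Brownian continuum random tree and gave a second proof of \eqref{eq:BCH}.

When the variance is infinite, the limit theorems for the number of cuts that we know of concern a different rule, in which $k=1$ and vertices are chosen with a bias towards large degrees \cite{AD15,Die}. For uniform cutting, the scaling limit of the fragments is known for stable Galton--Watson trees \cite{BH,BW} and for trees with prescribed degrees \cite{BHT}. To count the cuts, and especially to get moments, one also needs to control the root component after it has become microscopic.

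In this work we supply that control for every degree sequence. Let $\xi$ be aperiodic with $\E\xi=1$, and let $\xi_1,\xi_2,\dots$ be independent copies of it. Suppose that for some $\alpha\in(1,2]$ and some sequence $B_n\to\infty$,
\begin{equation}\label{eq:DA}
\frac{\xi_1+\dots+\xi_n-n}{B_n}\inlaw \mathcal S_\alpha,\qquad\text{where }\E e^{-\lambda \mathcal S_\alpha}=e^{\lambda^\alpha}\text{ for }\lambda\ge0.
\end{equation}
Let $X=(X(u),u\in[0,1])$ be the normalized excursion of the L\'evy process whose value at time $1$ is distributed as $\mathcal S_\alpha$, and put
\[
\Theta(u)=\inf_{0<y\le u}\frac{X(y)}{y},\qquad 0<u<1.
\]

\begin{theorem}\label{thm:GW}
Let $k\in\N$, and let $\T_n$ be a Galton--Watson tree conditioned to have $n$ vertices, whose offspring law is critical, aperiodic and satisfies \eqref{eq:DA}. Then, jointly for $1\le r\le k$,
\begin{equation}\label{eq:main}
\frac{\K_r(\T_n)}{n^{1-r/k}B_n^{r/k}}\inlaw Z_r:=\frac{(k!)^{r/k}}{r!}\int_0^1\Theta(u)^{r/k}\dd u,
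\qquad
\frac{\K(\T_n)}{n^{1-1/k}B_n^{1/k}}\inlaw Z_1,
\end{equation}
and all mixed moments converge. Each $Z_r$ is non-degenerate and is determined by its moments among laws on $[0,\infty)$. If $k\ge2$, the moment generating function of the rescaled $k$-cut number converges on all of $\R$ to that of $Z_1$, which is finite.
\end{theorem}

If $\sigma^2<\infty$, then $B_n=\sigma\sqrt{n/2}$ and $X=\sqrt2B^{\rm ex}$, where $B^{\rm ex}$ is the standard Brownian excursion. So all moments converge in \eqref{eq:BCH} with no further assumption on $\xi$, and
\[
Z_{\rm CRT}\overset d=(k!)^{1/k}\int_0^1\Big(\inf_{0<y\le u}\frac{B^{\rm ex}(y)}y\Big)^{1/k}\dd u.
\]
This last identity can also be read from \cite{Wang} together with \cite{Ber}. The limit law of $\K_r(\T_n)$ for $1<r<k$ was left open in \cite{BCH}. For infinite variance, Theorem \ref{thm:GW} appears to be new even when $k=1$. The means are explicit: with $\beta=r/k$ and $\gamma=1-1/\alpha$,
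\begin{equation}\label{eq:mean}
\E Z_r=\frac{(\alpha\,k!)^{\beta}}{r!}\,
\frac{\Gamma(1+\beta)\Gamma(2-\beta)\Gamma(1+\gamma)}{\Gamma(1+(1-\beta)\gamma)}.
\end{equation}

Our second result does not involve an offspring law. A \emph{degree sequence} is a list of integers $d_1\ge\dots\ge d_n\ge0$ with sum $n-1$. The \emph{uniform tree} with these degrees is chosen uniformly among the rooted trees on $\{1,\dots,n\}$ in which each vertex $i$ has $d_i$ children. Its natural scale is
\[
s=s(\T_n):=\Big(\sum_{i}d_i(d_i-1)\Big)^{1/2}.
\]
To describe the limits, let $\theta_1\ge\theta_2\ge\dots\ge0$ satisfy $\theta_0^2:=1-\sum_{i\ge1}\theta_i^2\ge0$. Take independent Poisson processes on $[0,\infty)$: one of intensity $\theta_0^2y\dd y$, and one of rate $\theta_i$ for each $i\ge1$. Delete the first point of each process with $i\ge1$, and let $0=Y_0<Y_1<Y_2<\cdots$ list the origin and the remaining points. These are the cut points of the inhomogeneous continuum random tree \cite{AP,CP}.

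\begin{theorem}\label{thm:deg}
Let $\T_n$ be the uniform tree with degree sequence $(d^n_i)_{i\le n}$, and write $s_n=s(\T_n)$. Suppose that $s_n\to\infty$, $s_n/n\to0$ and $d_i^n/s_n\to\theta_i$ for every $i\ge1$. Let $k\in\N$; if $k=1$, suppose also that $s_n/\log n\to\infty$. Then
\[
\frac{\K(\T_n)}{n^{1-1/k}s_n^{1/k}}\inlaw Z_\theta
\]
with convergence of all moments. The law of $Z_\theta$ on $[0,\infty)$ is determined by
\begin{equation}\label{eq:momtheta}
\E Z_\theta^q=q!\int_{x_1>\dots>x_q>0}\E\exp\Big(-\sum_{i=1}^q(Y_i-Y_{i-1})\frac{x_i^k}{k!}\Big)\dd x_1\cdots\mathrm dx_q,\qquad q\in\N.
\end{equation}
It is the law of $Z_{\rm CRT}$ if and only if $\theta_1=0$.
\end{theorem}

The convergence of the ratios $d_i^n/s_n$ always holds along a subsequence. Thus, for $k\ge2$, Theorem \ref{thm:deg} describes all limit laws in the range $1\ll s_n\ll n$.

As in \cite{CDHS,BCH}, we run the attack in continuous time. Each vertex $v$ carries an independent Poisson process of rate $1$, with points $G_{1,v}<G_{2,v}<\cdots$. It is an $r$-record if $G_{r,v}<G_{k,u}$ for all strict ancestors $u$ of $v$. Put
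\[
\Lambda(x)=-\log\P(G_{k,v}>x),\qquad \eta_v=\Lambda(G_{k,v}).
\]
The marks $\eta_v$ are independent ${\rm Exp}(1)$ variables. Write $u\preceq v$ if $u$ lies on the path from the root to $v$, ends included, and define
\[
N(\lambda)=\#\{v:\eta_u>\lambda\text{ for all }u\preceq v\},\qquad A(x)=N(\Lambda(x)).
\]
Then $A(x)$ is the size of the tree that remains at time $x$. The process $N$ is the size of the root cluster in site percolation, and its law does not depend on $k$.

Informally, the argument runs as follows. Cuts occur at rate $A(x)$, and $\Lambda(x)\approx x^k/k!$ for small $x$, so $\K(\T_n)\approx\int_0^\infty N(x^k/k!)\dd x$. Percolation at level $\lambda=tB_n/n$ adds a drift $-t$ to the walk that codes the tree. Hence $N(\lambda)/n$ is close to the first $u$ with $X(u)<tu$, and this leads to \eqref{eq:main}.

The comparison of the number of cuts with its compensator was used in \cite{BM,Wang}. The drifted excursion goes back to Bertoin \cite{Ber} and Miermont \cite{Mie}, and its link with discrete trees to \cite{BrMa,BH}. The main new ingredient here is a bound on all moments of $N(\lambda)$, valid for every degree sequence (Lemma \ref{lem:cluster}). It takes the place of the estimates on generation sizes through which the moment assumptions enter \cite{Jan06,BCH}.

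Section \ref{sec:prelim} contains the moment bounds and a general convergence lemma. Theorems \ref{thm:GW} and \ref{thm:deg} are proved in Sections \ref{sec:GW} and \ref{sec:deg}. Section \ref{sec:app} treats $k=k_n\to\infty$ and offspring laws outside \eqref{eq:DA}.

\section{Preliminary results}\label{sec:prelim}

This section reduces limit theorems for the records to the convergence of the root cluster. We assume $n\ge2$, write $\|\cdot\|_q$ for the $L^q$ norm, and often omit $\T_n$ from the notation. We begin with bounds that require nothing of the degrees.

\begin{theorem}\label{thm:bound}
For each $k\in\N$ there is a constant $C_k$ such that, for the uniform tree with any degree sequence and for every $q\in\N$,
\[
\|\K_r\|_q\le C_k\,n^{1-r/k}(s\sqrt q+q)^{r/k}\quad(1\le r<k),\qquad
\|\K_k\|_q\le C_k\,q\,(s+\log n).
\]
\end{theorem}

The powers of $q$ that accompany $s$ are optimal; see Remark \ref{rem:sharp}.

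Call a random tree \emph{degree-uniform} if, given its degree sequence, it has the law of the uniform tree once labels and sibling order are forgotten. Conditioned Galton--Watson trees are degree-uniform. Indeed, the probability of a plane tree depends only on its degrees, and each labelled tree has $\prod_id_i!$ plane orderings.

Let $\M$ be the set of non-increasing right-continuous functions from $(0,\infty)$ to $[0,1]$, with the metric $\int_0^\infty|m(t)-m'(t)|e^{-t}\dd t$. Convergence in $\M$ is equivalent to pointwise convergence at the continuity points of the limit, and $\M$ is compact by Helly's theorem. The following lemma is the central result of this section.

\begin{lemma}\label{lem:transfer}
Let $\T_n$ be degree-uniform trees with $n$ vertices. Let $B_n\to\infty$ satisfy $\eps_n:=B_n/n\to0$, and put $M_n(t)=N(\eps_nt)/n$. Suppose that
\begin{itemize}
\item[(a)] $M_n\inlaw M$ in $\M$;
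\item[(b)] there is a constant $C$ such that, for all large $n$, $\|s(\T_n)\|_q\le CqB_n$ for every $q\in\N$.
\end{itemize}
Let $k^*=k$ if $B_n/\log n\to\infty$ and $k^*=k-1$ otherwise, and assume $k^*\ge1$. Then, jointly for $1\le r\le k^*$ and with all mixed moments,
\[
\frac{\K_r}{n\eps_n^{r/k}}\inlaw Z_r(M):=\int_0^\infty\frac{x^{r-1}}{(r-1)!}M\Big(\frac{x^k}{k!}\Big)\dd x,
\qquad \frac{\K}{n\eps_n^{1/k}}\inlaw Z_1(M).
\]
Each $Z_r(M)$ is determined by its moments among laws on $[0,\infty)$. If $k\ge2$, the moment generating function of $\K/(n\eps_n^{1/k})$ converges on $\R$ to that of $Z_1(M)$, which is finite.
\end{lemma}

The proofs of Theorem \ref{thm:bound} and Lemma \ref{lem:transfer} need three lemmas. The first is a form of the Foata--Fuchs bijection \cite{FF}; the version with an arbitrary order of the vertices is in Blanc-Renaudie \cite{BR}, see also \cite{ABDMM}. We include a proof because we need the exact identity \eqref{eq:L}.

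Given an ordering $v_1,\dots,v_n$ of the vertices, let $T^{(q)}$ be the union of the paths from the root to $v_1,\dots,v_q$. Let $L_q$ be its number of vertices, with $L_0=0$. For a word $w_1\cdots w_{n-1}$ whose letters are vertices, put
\[
R(h)=h-\#\{w_1,\dots,w_h\},\qquad J_q(h)=\#\big(\{w_1,\dots,w_h\}\cap\{v_1,\dots,v_q\}\big).
\]

\begin{lemma}\label{lem:code}
Fix a degree sequence and an ordering of $\{1,\dots,n\}$. There is a bijection from the trees with these degrees to the words in which each letter $i$ occurs $d_i$ times, such that for $1\le q\le n$ and $0\le h\le n-1$,
\begin{equation}\label{eq:L}
L_q\le h\iff R(h)+J_q(h)\ge q.
\end{equation}
\end{lemma}

\begin{proof}
List the edges of $T^{(1)}$, then the new edges of $T^{(2)}$, and so on, reading each new path away from the root. Let $w_i$ be the parent endpoint of the $i$-th edge. The letter that follows the edges of $T^{(q)}$, if there is one, starts a new path and so belongs to $T^{(q)}$.

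The word determines the tree. The root is $w_1$. Suppose that the subtree spanned by the root and $v_1,\dots,v_{j-1}$ is known, has $l$ edges and does not contain $v_j$. Then the next path is $w_{l+1},\dots,w_{l'},v_j$, where $l'>l$ is the first index for which $l'=n-1$ or $w_{l'+1}$ belongs to that subtree or to $\{w_{l+1},\dots,w_{l'},v_j\}$. So the map is injective. It is bijective because there are $(n-1)!/\prod_id_i!$ words and, by Cayley's multinomial formula, equally many trees.

Next, the quantity
\[
R(h)+J_q(h)=h+q-\#\{w_1,\dots,w_h,v_1,\dots,v_q\}
\]
is non-decreasing in $h$. The set on the right is the vertex set of $T^{(q)}$ when $h=L_q-1$, and also when $h=L_q\le n-1$. The corresponding values are $q-1$ and $q$, which proves \eqref{eq:L}.
\end{proof}

From now on, $v_1,\dots,v_n$ is a uniform ordering, independent of the tree. For a uniform tree, the word is then uniform and independent of the ordering. We generate it by giving $d_i$ \emph{slots} to vertex $i$ and permuting the $n-1$ slots uniformly. Put
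\[
\rho=\frac s{n-1},\qquad g_q(a)=\max_{1\le m\le q}\Big(\frac mq\Big)^{1/2}(a\wedge1)^{m/q}\le1.
\]

\begin{lemma}\label{lem:cluster}
For the uniform tree with any degree sequence,
\begin{align}
\E N(\lambda)&\le\frac1\lambda+\frac{4s^2}{n\lambda^2},&&\lambda>0,\label{eq:N1}\\
\|N(\lambda)\|_q&\le\frac{42}\lambda\Big(q+s\sqrt q\;g_q\big(\rho\sqrt q/\lambda\big)\Big),&&0<\lambda\le1,\ q\in\N.\label{eq:Nq}
\end{align}
\end{lemma}

\begin{proof}
Suppose that $R(h)\ge j\ge1$, and stop the word when $R$ first equals $j$. If $m$ letters have occurred more than once by then, we have $1\le m\le j$, and these letters occupy exactly $j+m$ slots. Such a set of slots can be specified by a set $I$ of $m$ letters, two slots of each, and $j-m$ further slots of letters in $I$. We have $\sum_i\binom{d_i}2=s^2/2$, and $\sum_{i\in I}(d_i-2)\le s\sqrt m$ by the Cauchy--Schwarz inequality. So the number of such sets is at most
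\[
\frac{(s^2/2)^m}{m!}\cdot\frac{(s\sqrt m)^{j-m}}{(j-m)!}.
\]
Each lies in the first $h$ positions with probability at most $(h/(n-1))^{j+m}$. Hence
\[
\P(R(h)\ge j)\le\sum_{m=1}^j\frac{m^{(j-m)/2}}{2^m\,m!\,(j-m)!}(\rho h)^{j+m}.
\]
Given the word, $J_q(h)\ge q-j$ has probability at most $\binom qj(h/n)^{q-j}$. By \eqref{eq:L}, for $q\le n$,
\[
\P(L_q\le h)\le\Big(\frac hn\Big)^q+\sum_{j=1}^q\binom qj\Big(\frac hn\Big)^{q-j}\sum_{m=1}^j\frac{m^{(j-m)/2}}{2^m\,m!\,(j-m)!}(\rho h)^{j+m}.
\]
The right side is increasing in $h$ and is at least $1$ for $h\ge n$, so the bound holds for all real $h\ge0$. Integrating it against $\lambda e^{-\lambda h}\dd h$ gives
\begin{equation}\label{eq:Lap}
\E e^{-\lambda L_q}\le\frac{q!}{(n\lambda)^q}+\sum_{j=1}^q\binom qj\sum_{m=1}^j\frac{(q+m)!}{(j-m)!}\,\frac{m^{(j-m)/2}}{2^m\,m!}\,\frac{(\rho/\lambda)^{j+m}}{(n\lambda)^{q-j}}.
\end{equation}
The vertices $v_1,\dots,v_q$ are all counted in $N(\lambda)$ exactly when all marks in $T^{(q)}$ exceed $\lambda$. In terms of falling factorials,
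\begin{equation}\label{eq:fact}
\E(N(\lambda))_q=(n)_q\,\E e^{-\lambda L_q}.
\end{equation}
Taking $q=1$ and using $\rho\le2s/n$ gives \eqref{eq:N1}.

For \eqref{eq:Nq}, put $a=\rho\sqrt q/\lambda$, so that $na\le2s\sqrt q/\lambda$. If $a>1$ or $q>n$, the claim follows from $N(\lambda)\le n$. Assume that $a\le1$ and $q\le n$. Since $(q+m)!/(j-m)!\le(2q)^{q-j+2m}$, the innermost summand in \eqref{eq:Lap} is at most
\[
\Big(\frac{2q}{n\lambda}\Big)^{q-j}a^j\cdot a^m\Big(\frac mq\Big)^{j/2}\cdot\Big(\frac qm\Big)^{m/2}\frac{(2q)^m}{m!}.
\]
Here $a^m\le a^{mj/q}$, so $a^m(m/q)^{j/2}\le g_q(a)^j$. Moreover $(q/m)^{m/2}\le e^{q/2}$ and $\sum_m(2q)^m/m!\le e^{2q}$. The binomial theorem now yields
\[
\E e^{-\lambda L_q}\le e^{3q}\Big(\frac{2q}{n\lambda}+a\,g_q(a)\Big)^q.
\]
As $(N-q)_+^q\le(N)_q$, it follows from \eqref{eq:fact} that $\|N(\lambda)\|_q\le q+e^3(2q/\lambda+na\,g_q(a))$. This proves \eqref{eq:Nq}, because $1+2e^3<42$.
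\end{proof}

We now pass from the cluster to the records. Let $\K_r^x$ be the number of $r$-records $v$ with $G_{r,v}\le x$. Let $A_r(x)$ be the number of vertices that remain at time $x$ and have received exactly $r-1$ cuts. The counting process $(\K_r^x)_{x\ge0}$ has compensator $\int_0^xA_r(y)\dd y$. The remaining tree depends only on which of the events $\{G_{k,v}>x\}$ occur. Therefore, given that tree,
\begin{equation}\label{eq:bin}
A_r(x)\sim{\rm Bin}(A(x),p_r(x)),\qquad p_r(x)=\frac{x^{r-1}/(r-1)!}{\sum_{j=0}^{k-1}x^j/j!}\le x^{r-1}.
\end{equation}
We also note that $\K_r-\K_r^1\le A(1)$, and that with $\kappa=1/(e\,k!)$,
\begin{equation}\label{eq:Lam}
\Lambda(x)\sim x^k/k!\quad(x\to0),\qquad \Lambda(x)\ge\P(G_{k,v}\le x)\ge\kappa x^k\quad(0\le x\le1).
\end{equation}

\begin{lemma}\label{lem:comp}
For any random rooted tree with $n$ vertices, $1\le r\le k$ and $q\in\N$,
\[
\|\K_r\|_q\le3q+\|A(1)\|_q+4\int_0^1x^{r-1}\|A(x)\|_q\dd x.
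\]
\end{lemma}

\begin{proof}
If $V,W\ge0$ and $\E e^{V-2W}\le1$, then $\P(V-2W>y)\le e^{-y}$, and hence $\|V\|_q\le2\|W\|_q+q$. This applies to $V=\K_r^1$ and $W=\int_0^1A_r$, because $\exp(\K_r^x-(e-1)\int_0^xA_r)$ is a martingale. By \eqref{eq:bin}, it also applies to $V=A_r(x)$ and $W=x^{r-1}A(x)$. Combine the two bounds by Minkowski's inequality, and use $\K_r\le\K_r^1+A(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Put $D=q+s\sqrt q$, and let $C$ denote constants that depend only on $k$. By \eqref{eq:Lam}, $A(x)\le N(\kappa x^k)$ on $[0,1]$. Lemmas \ref{lem:cluster} and \ref{lem:comp} give
\[
\|\K_r\|_q\le CD+C\int_0^1\lambda^{r/k-1}\|N(\lambda)\|_q\dd\lambda.
\]

Let $r<k$. Since $\K_r\le n$, we may assume $D\le n$, and then $D\le n^{1-r/k}D^{r/k}$. The bound $\|N(\lambda)\|_q\le\min(n,42D/\lambda)$ shows that the integral is at most $Cn^{1-r/k}D^{r/k}$, as required.

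Let $r=k$, and put $\lambda_0=\max(\rho\sqrt q,1/n)$. The range $\lambda\le\lambda_0$ contributes at most $n\lambda_0\le2s\sqrt q+1$ to the integral. By \eqref{eq:Nq}, the rest is at most
\[
42\,q\log n+42\,s\sqrt q\int_0^\infty g_q(e^{-u})\dd u.
\]
For $y\ge1/q$ we have $y^{1/2}e^{-uy}\le u^{-1/2}e^{-u/(2q)}$. So the last integral is at most $\sqrt{2\pi q}$, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transfer}]
Write $\eps=\eps_n$ and $\delta=\eps^{1/k}$. Apply Theorem \ref{thm:bound} given the degrees, and then use (b). For large $n$ and all $q$,
\begin{equation}\label{eq:UI}
\|\K_r\|_q\le Cq^{3r/(2k)}n\delta^r\quad(r<k),\qquad\|\K_k\|_q\le Cq^2(n\delta^k+\log n).
\end{equation}

Fix $b>0$. The martingale $\K_r^x-\int_0^xA_r$ has second moment $\E\int_0^xA_r\le nx^r$. By \eqref{eq:bin}, $\E|A_r(x)-p_r(x)A(x)|\le(nx^{r-1})^{1/2}$. Thus
\[
\E\Big|\K_r^{b\delta}-\int_0^{b\delta}p_r(x)A(x)\dd x\Big|=O\big((n\delta^r)^{1/2}\big)=o(n\delta^r),
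\]
since $n\delta^r\ge B_n\to\infty$. Moreover,
\[
\frac1{n\delta^r}\int_0^{b\delta}p_r(x)A(x)\dd x=\int_0^b\frac{p_r(\delta x)}{\delta^{r-1}}M_n\Big(\frac{\Lambda(\delta x)}{\eps}\Big)\dd x
\inlaw\int_0^b\frac{x^{r-1}}{(r-1)!}M\Big(\frac{x^k}{k!}\Big)\dd x,
\]
jointly in $r$. To see this, realize (a) almost surely by Skorokhod's theorem. By \eqref{eq:Lam} and monotonicity, the integrands converge whenever $M$ is continuous at $x^k/k!$, and they are bounded.

It remains to bound the late records. By \eqref{eq:N1}, \eqref{eq:Lam} and (b), we have $\E A(x)\le C(x^{-k}+n\eps^2x^{-2k})$ on $(0,1]$. For $b\ge1$ and large $n$, therefore,
\begin{align*}
\frac{\E[\K_r-\K_r^{b\delta}]}{n\delta^r}
&\le\frac1{n\delta^r}\Big(\E A(1)+\int_{b\delta}^1x^{r-1}\E A(x)\dd x\Big)\\
&\le C\Big(\eps+\frac{1+\one_{\{r=k\}}\log n}{B_n}+b^{r-2k}\Big).
\end{align*}
For $r\le k^*$ this vanishes as $n\to\infty$ and then $b\to\infty$. Also, $Z_r(M)<\infty$ almost surely, by \eqref{eq:UI} and Fatou's lemma. The joint convergence in distribution follows, and \eqref{eq:UI} gives the convergence of mixed moments. By \eqref{eq:UI} again, $\|\K_r\|_q=o(n\delta)$ for $r\ge2$, which proves the statement about $\K$.

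We have $\|Z_r(M)\|_q\le Cq^2$, so $\sum_q(\E Z_r(M)^q)^{-1/(2q)}=\infty$. This is Carleman's condition on the half-line. Finally, $\K\le k\K_1$, so for $k\ge2$ we get $\|\K/(n\delta)\|_q\le Cq^{3/4}$. Hence each exponential moment is bounded uniformly in $n$, and the moment generating functions converge.
\end{proof}

The last lemma of this section gives a way to check (a). It is the moment computation of \cite{Jan06,BCH}, applied to the cluster instead of the records.

\begin{lemma}\label{lem:mass}
Let $\T_n$ be random rooted trees with $n$ vertices, and let $\eps_n>0$. Suppose that $\eps_n(L_1,\dots,L_q)\inlaw(Y_1,\dots,Y_q)$ for every $q$, for some random sequence $(Y_i)$, and put $Y_0=0$. Then $M_n=N(\eps_n\,\cdot)/n$ converges in distribution in $\M$. The law of the limit $M$ is characterized by
\begin{equation}\label{eq:prod}
\E\prod_{i=1}^qM(t_i)=\E\exp\Big(-\sum_{i=1}^qt_i(Y_i-Y_{i-1})\Big),\qquad t_1\ge\dots\ge t_q>0.
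\end{equation}
\end{lemma}

\begin{proof}
Up to an error of at most $q^2/n$, $\E\prod_iM_n(t_i)$ is the probability that $v_i$ is counted in $N(\eps_nt_i)$ for each $i\le q$. This event says that, for each $i$, the $L_i-L_{i-1}$ vertices added at step $i$ have marks above $\eps_nt_i$. Its probability is $\E\exp(-\eps_n\sum_it_i(L_i-L_{i-1}))$, which tends to the right side of \eqref{eq:prod}.

Hence $\E\prod_i\int f_iM_n$ converges for all continuous $f_i$ with compact support. By the Stone--Weierstrass theorem on the compact space $\M$, the law of $M_n$ converges, and these limits characterize the limit law. We obtain \eqref{eq:prod} for almost all $(t_i)$, and then for all $(t_i)$ by right-continuity.
\end{proof}

\section{Proof of Theorem \ref{thm:GW}}\label{sec:GW}

Let $\T_n$ be as in Theorem \ref{thm:GW}. Put $\eps_n=B_n/n$ and $S_j=\sum_{i\le j}(\xi_i-1)$. We use the following known facts.
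\begin{itemize}
\item[(F1)] The sequence $B_n$ is regularly varying with index $1/\alpha$, and
\[
n\,\E\min\big((\xi-1)^2/B_n^2,\,|\xi-1|/B_n\big)=O(1);
\]
see \cite[Section XVII.5]{Fel}. In particular, $n=O(B_n^2)$. By the local limit theorem \cite[Theorem 4.2.1]{IL}, both $\max_i\P(S_n=i)$ and $\P(S_n=-1)$ are of exact order $1/B_n$.
\item[(F2)] Conditioned on $S$ first hitting $-1$ at time $n$, the process $(S_{\lfloor nu\rfloor}/B_n)_{u\in[0,1]}$ converges in distribution to $X$ in the Skorokhod topology \cite{Duq,Kor13}.
\item[(F3)] The height process and the contour process of $\T_n$, parametrized by $[0,1]$ and multiplied by $\eps_n$, converge in distribution in the uniform topology to the normalized excursion $H$ of the stable height process \cite[Theorem 3.1]{Duq}. It is continuous, vanishes at $0$ and $1$, and is positive in between.
\end{itemize}

We first check condition (b) of Lemma \ref{lem:transfer}. The device of cutting a bridge into two halves is standard; see for instance \cite{ADJ}.

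\begin{lemma}\label{lem:s}
There is a constant $C$ such that, for all large $n$, $\|s(\T_n)\|_q\le CqB_n$ for every $q\in\N$.
\end{lemma}

\begin{proof}
Let $\P^*=\P(\,\cdot\mid S_n=-1)$ and $m=\lfloor n/2\rfloor$. By the cycle lemma, the multiset of degrees of $\T_n$ is distributed as $\{\xi_1,\dots,\xi_n\}$ under $\P^*$. Given this multiset, $S_m$ is the sum of a sample without replacement, and its variance is
\[
\frac{m(n-m)}{n(n-1)}\Big(s^2+1-\frac1n\Big)\ge\frac{s^2}4.
\]
Moreover, $|S_m|\le\max((S_m)_-,(S_n-S_m)_-)$ when $S_n=-1$. For $q\ge2$, Jensen's inequality and exchangeability give
\begin{equation}\label{eq:half}
\E s(\T_n)^q\le2^q\,\E^*|S_m|^q\le2^q\big(\E^*(S_m)_-^q+\E^*(S_{n-m})_-^q\big).
\end{equation}
If $j\in\{m,n-m\}$ and the event $F$ depends only on $\xi_1,\dots,\xi_j$, then by independence
\begin{equation}\label{eq:AC}
\P^*(F)\le\chi_n\P(F),\qquad \chi_n:=\frac{\max_i\P(S_m=i)}{\P(S_n=-1)}.
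\end{equation}
Here we used that $\max_i\P(S_l=i)$ is non-increasing in $l$. Since $\E e^{-(\xi-1)/a}\ge1$, it follows that for all $a,y>0$,
\begin{equation}\label{eq:Chernoff}
\P^*(S_j\le-y)\le\chi_n\,e^{-y/a}\,\E e^{-S_n/a}.
\end{equation}
So far we have used only that $\E\xi=1$.

By (F1), $\chi_n=O(1)$. Also $e^{-z}-1+z\le\min(z^2,|z|)$ for $z\ge-1$, so (F1) gives $\E e^{-S_n/B_n}=O(1)$. Hence $\P^*(S_j\le-yB_n)\le Ce^{-y}$, and the claim follows from \eqref{eq:half}.
\end{proof}

For condition (a), we explore the tree in an order that suits all percolation levels at once. This is a vertex version of the Prim order used in \cite{BrMa,BH}.

\begin{lemma}\label{lem:exc}
We have $M_n\inlaw M$ in $\M$, where $M(t)={\rm Leb}\{u\in(0,1):\Theta(u)>t\}$.
\end{lemma}

\begin{proof}
Define the priority of a vertex as the smallest mark among its strict ancestors; the root has priority $\infty$. Visit the root first. At each later step, visit a vertex of largest priority among the unvisited children of visited vertices, breaking ties lexicographically. In this proof, $\xi_i$ and $\eta_i$ denote the degree and the mark of the $i$-th vertex visited, and $S$ is the corresponding walk.

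Each choice depends only on degrees and marks already seen. So, in the unconditioned tree, the pairs $(\xi_i,\eta_i)$ are i.i.d.\ until the tree is exhausted. For $\T_n$, the walk $S$ is thus the conditioned walk of (F2), and $\eta_1,\dots,\eta_n$ are i.i.d.\ and independent of $S$. By Skorokhod's theorem, we may assume that the convergence in (F2) is almost sure.

Fix $t>0$ such that ${\rm Leb}\{\Theta=t\}=0$ almost surely; this excludes only countably many values. Put $\lambda=\eps_nt$ and
\[
S_j^\lambda=\sum_{i\le j}\big(\xi_i\one_{\{\eta_i>\lambda\}}-1\big),\qquad\tau=\min\{j:S_j^\lambda=-1\}\le n.
\]
The vertices of priority above $\lambda$ are visited before all others. Until they are exhausted, $1+S_j^\lambda$ is the number of them waiting to be visited. So there are $\tau$ of them, and $N(\lambda)$ counts those whose own mark exceeds $\lambda$. Hence
\begin{equation}\label{eq:tauN}
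0\le\tau-N(\lambda)\le\#\{i\le n:\eta_i\le\lambda\}=o_{\rm p}(n).
\end{equation}

Let $p=1-e^{-\lambda}\sim tB_n/n$. Given $S$, the difference $S_j-S^\lambda_j$ is a sum of independent terms. Its mean is $p(S_j+j)$, and its variance is at most $p\sum_i\xi_i^2=p(s^2+n-1)$, which is $o_{\rm p}(B_n^2)$ by Lemma \ref{lem:s}. By Kolmogorov's maximal inequality,
\begin{equation}\label{eq:drift}
\max_{j\le n}\Big|\frac{S_j^\lambda}{B_n}-\frac{S_j}{B_n}+\frac{tj}n\Big|\to0\quad\text{in probability.}
\end{equation}
If $M(t)<u<1$, then $\Theta(u)<t$, so $X(y)-ty<0$ for some $y\le u$. If $0<u<M(t)$, then $\Theta(u)>t$, and $X(y)-ty\ge(\Theta(u)-t)y$ on $(0,u]$. Together with (F2) and \eqref{eq:drift}, these observations show that for every $\delta>0$,
\begin{equation}\label{eq:twosided}
\P\big(\tau/n>M(t)+\delta\big)\to0,\qquad\P\big(\delta\le\tau/n<M(t)-\delta\big)\to0.
\end{equation}

We must still exclude very small values of $\tau/n$. For $\delta<1/2$, consider the first $\lceil2\delta n\rceil$ vertices in depth-first order, and let $h$ be their largest depth. Given the tree, each of them fails to be counted in $N(\lambda)$ with probability at most $\lambda(h+1)$. If $N(\lambda)<\delta n$, at least half of them fail. By Markov's inequality and (F3),
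\[
\limsup_{n\to\infty}\P(\tau<\delta n)\le\limsup_{n\to\infty}\P(N(\lambda)<\delta n)\le\E\min\Big(1,\,2t\sup_{[0,2\delta]}H\Big).
\]
The right side tends to $0$ with $\delta$. With \eqref{eq:tauN} and \eqref{eq:twosided}, this gives $M_n(t)\to M(t)$ in probability. Since this holds for almost every $t$, bounded convergence gives $M_n\to M$ in probability in $\M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GW}]
By (F1) and Lemmas \ref{lem:s} and \ref{lem:exc}, Lemma \ref{lem:transfer} applies with $k^*=k$. Fubini's theorem gives
\[
Z_r(M)=\int_0^1\int_0^{(k!\,\Theta(u))^{1/k}}\frac{x^{r-1}}{(r-1)!}\dd x\dd u=Z_r.
\]

Only non-degeneracy remains. The number of edges in a spanned subtree is a continuous functional of the contour process and of the sampled times \cite[Lemma 4.4]{Jan06}. By (F3), Lemma \ref{lem:mass} therefore applies, with
\[
Y_1=H(U_1),\qquad Y_2=H(U_1)+H(U_2)-\check H.
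\]
Here $U_1,U_2$ are independent uniform points of $[0,1]$, and $\check H>0$ is the minimum of $H$ between them. Let $\nu$ be a non-zero measure on $(0,\infty)$ with $\int M\dd\nu\in L^2$, and put $V=\int\int_0^1e^{-tH(u)}\dd u\,\nu(\mathrm dt)$. By \eqref{eq:prod} with $q=1,2$,
\begin{equation}\label{eq:var}
{\rm Var}\Big(\int M\dd\nu\Big)={\rm Var}(V)+\iint\E\Big[e^{-tH(U_1)-t'H(U_2)}\big(e^{(t\wedge t')\check H}-1\big)\Big]\nu(\mathrm dt)\nu(\mathrm dt')>0.
\end{equation}
Each $Z_r$ is of the form $\int M\dd\nu$, which completes the proof.
\end{proof}

\begin{remark}\label{rem:mean}
By \cite[Theorem 3.3.3]{DLG}, $H(U_1)$ has density $h\mapsto\alpha\Gamma(\gamma)f_{\alpha h}(1)$. Here $\gamma=1-1/\alpha$, and $f_x$ is the density with Laplace transform $\exp(-x\lambda^\gamma)$. Comparing Laplace transforms in $y$ shows that $\int_0^\infty x^pf_x(y)\dd x=\Gamma(p+1)y^{(p+1)\gamma-1}/\Gamma((p+1)\gamma)$ for $p>-1$. Hence
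\[
\E H(U_1)^p=\alpha^{-p}\,\frac{\Gamma(p+2)\Gamma(1+\gamma)}{\Gamma(1+(p+1)\gamma)},
\]
which extends to $p=-1$ by continuity. Since $\E M(t)=\E e^{-tH(U_1)}$, we have $r!\,\E Z_r=(k!)^\beta\Gamma(1+\beta)\E H(U_1)^{-\beta}$ with $\beta=r/k$. This is \eqref{eq:mean}.
\end{remark}

\section{Proof of Theorem \ref{thm:deg}}\label{sec:deg}

Let $\T_n$ be as in Theorem \ref{thm:deg}, and put $\eps_n=s_n/n$. The points $Y_1,Y_2,\dots$ defined before that theorem are infinitely many, and the mean number of them in $[0,y]$ is at most $y^2/2$. The next lemma is essentially due to Blanc-Renaudie \cite{BR}, following Camarri and Pitman \cite{CP}. We give a short proof for completeness.

\begin{lemma}\label{lem:repeat}
For every $q\in\N$, $\eps_n(L_1,\dots,L_q)\inlaw(Y_1,\dots,Y_q)$.
\end{lemma}

\begin{proof}
Write $d_i=d_i^n$ and $s=s_n$. Order the slots by placing them at independent uniform points of $[0,s]$. Let $\Pi_i^n$ be the point process of the slots of $i$ other than the leftmost, and let $\Pi^n=\sum_i\Pi_i^n$. The points of $\Pi^n$ are the slots at which $R$ increases.

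Let $f\ge0$ be continuous on $[0,\infty)$ with support in $[0,y]$. Put $c_f=\int_0^\infty(1-e^{-f(x)})x\dd x$ and $\pi_i=d_i(d_i-1)/s^2$, so that $\sum_i\pi_i=1$. If $d_i\ge2$, the second slot of $i$ from the left has density $\pi_ix(1-x/s)^{d_i-2}$. The probability that $i$ has at least three slots in $[0,y]$ is at most $\pi_id_iy^3/s$. Hence, uniformly in $i$,
\[
\E e^{-\Pi_i^n(f)}=1-c_f\pi_i+O(\pi_id_i/s)=e^{-c_f\pi_i}\big(1+O(\pi_id_i/s)\big).
\]
By independence, for every $I\in\N$,
\[
\E e^{-\Pi^n(f)}=\big(1+O(d_{I+1}/s)\big)\exp\Big(-c_f\Big(1-\sum_{i\le I}\pi_i\Big)\Big)\prod_{i\le I}\E e^{-\Pi_i^n(f)}.
\]
For fixed $i$, we have $\pi_i\to\theta_i^2$, and the slots of $i$ converge to a Poisson process of rate $\theta_i$. Letting $n\to\infty$ and then $I\to\infty$, we see that $\Pi^n$ converges to the point process $\{Y_1,Y_2,\dots\}$.

The number of slots in $[0,y]$, multiplied by $\eps_n$, tends to $y$ in probability, locally uniformly in $y$. So the times $h_j=\min\{h:R(h)=j\}$ satisfy $\eps_n(h_1,\dots,h_q)\inlaw(Y_1,\dots,Y_q)$. In particular $h_q=o_{\rm p}(n)$, and therefore $J_q(h_q)=0$ with probability tending to $1$. On this event, \eqref{eq:L} gives $L_j=h_j$ for all $j\le q$.
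\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}]
Lemmas \ref{lem:repeat} and \ref{lem:mass} give condition (a) of Lemma \ref{lem:transfer} with $B_n=s_n$, and (b) is trivial. So the convergence holds with $Z_\theta=\int_0^\infty M(x^k/k!)\dd x$, and \eqref{eq:momtheta} follows from \eqref{eq:prod}.

If $\theta_1=0$, then $(Y_1,\dots,Y_q)$ has density $y_1\cdots y_qe^{-y_q^2/2}$ on $0<y_1<\dots<y_q$. In this case \eqref{eq:momtheta} is the formula that defines $Z_{\rm CRT}$ in \cite[Theorem 1]{BCH}. If $\theta_1>0$, then for every $y>0$,
\[
\P(Y_1>y)=e^{-\theta_0^2y^2/2}\prod_{i\ge1}(1+\theta_iy)e^{-\theta_iy}>e^{-y^2/2},
\]
because $\log(1+x)>x-x^2/2$ for $x>0$. Thus $\E Z_\theta=(k!)^{1/k}\Gamma(1+1/k)\E Y_1^{-1/k}$ is strictly smaller than $\E Z_{\rm CRT}$.
\end{proof}

\begin{remark}\label{rem:hub}
Let $\theta_1=1$. Then $Y_j$ is the $(j+1)$-th point of a Poisson process of rate $1$. The right side of \eqref{eq:prod} equals $\varphi(t_1)\prod_{i=1}^q\varphi(t_i)$, where $\varphi(t)=1/(1+t)$. So we may take $M(t)=\varphi(t)\one_{\{\varphi(t)>U\}}$ with $U$ uniform on $[0,1]$, and the limit is
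\begin{equation}\label{eq:hub}
Z_{\rm hub}=(k!)^{1/k}\int_0^{(1/U-1)^{1/k}}\frac{\mathrm dx}{1+x^k}.
\end{equation}
For $k=1$ this variable is ${\rm Exp}(1)$. For $k=2$ it satisfies $\P(Z_{\rm hub}>z)=\cos^2(z/\sqrt2)$ on $[0,\pi/\sqrt2]$.
\end{remark}

\begin{remark}\label{rem:sharp}
In the setting of Theorem \ref{thm:deg} with $s_n/\log n\to\infty$, Theorem \ref{thm:bound} gives $\|Z_r(M)\|_q=O(q^{r/(2k)})$ for $r<k$ and $\|Z_k(M)\|_q=O(q)$. Both orders are attained. If $\theta_1=1$, then $Z_k(M)=\int_0^\infty M(t)\dd t$ is ${\rm Exp}(1)$. If $\theta_1=0$, then $\E Y_q^2=2q$, so \eqref{eq:prod} and Jensen's inequality give $\|M(\sqrt q)\|_q\ge e^{-\sqrt2}$. It remains to note that $r!\,Z_r(M)\ge(k!\sqrt q)^{r/k}M(\sqrt q)$.
\end{remark}

\section{Further applications}\label{sec:app}

In this section we first let $k$ grow with the tree. We then turn to offspring laws that do not satisfy \eqref{eq:DA}.

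\subsection{Growing resilience}

When $k\to\infty$, the $k$-cut number is concentrated. Its fluctuations have the same limit law for every speed of growth.

\begin{theorem}\label{thm:grow}
Let $\T_n$ be as in Theorem \ref{thm:GW}, and let $k=k_n\to\infty$. Define $c_n$ by $\P({\rm Gamma}(k_n)\le c_n)=B_n/n$, and put $b_n=c_n/(k_n-1-c_n)$. Then
\[
\frac{\K(\T_n)-nc_n}{nb_n}\inlaw\int_0^1\log\Theta(u)\dd u,
\]
and the limit is finite and non-degenerate.
\end{theorem}

\begin{proof}
We drop the index $n$, and write $\eps=B_n/n$ and $D=k-1-c$. Let $f$ and $F$ be the density and the distribution function of ${\rm Gamma}(k)$. Since $F(c)=\eps\to0$, the central limit theorem gives $D/\sqrt k\to\infty$. For $y>-D$,
\[
\log\frac{f(c+by)}{f(c)}=y+(k-1)\Big(\log\Big(1+\frac yD\Big)-\frac yD\Big).
\]
This is at most $y$, and it tends to $y$. By dominated convergence, $F(c+by)/(bf(c))$ tends to $e^y$, and it is at most $e^y$. Taking $y=0$ shows that $bf(c)\sim\eps$. The function $\Lambda$ is convex, because $\Lambda'=p_k$ is increasing, and $\Lambda'(c)\ge f(c)$. Therefore $\Lambda(c+by)/\eps\to e^y$, and for large $n$,
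\begin{equation}\label{eq:Lamgrow}
\Lambda(c+by)\le4\eps e^y\quad(-D<y\le0),\qquad\Lambda(c+by)\ge\eps y/2\quad(y\ge0).
\end{equation}

By \eqref{eq:N1}, Lemma \ref{lem:s} and $n=O(B_n^2)$, we have
\begin{equation}\label{eq:Ngrow}
\E N(\lambda)\le Cn\eps^2/\lambda^2
\end{equation}
for $\lambda\le1$. This extends to $\lambda\ge1$, since there $\E N(\lambda)=n\E e^{-\lambda L_1}\le e^{1-\lambda}\E N(1)$.

Put $W=\int_0^\infty A(x)\dd x$. Then
\[
\frac{W-nc}{nb}=\int_{-D}^\infty\Big(M_n\Big(\frac{\Lambda(c+by)}\eps\Big)-\one_{\{y<0\}}\Big)\dd y.
\]
Fix $z>0$. By Lemma \ref{lem:exc}, the integral over $[-z,z]$ converges in distribution to that of $M(e^y)-\one_{\{y<0\}}$. By \eqref{eq:Lamgrow} and \eqref{eq:Ngrow}, the integral over $(z,\infty)$ has mean at most $C/z$. If $h$ is the height of $\T_n$, then $\E[1-N(\lambda)/n\mid\T_n]\le\lambda(h+1)$. So, given $\T_n$, the absolute value of the integral over $(-D,-z)$ has mean at most $4e^{-z}\eps(h+1)$, and $\eps h$ is tight by (F3).

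For the limit, $\|M(t)\|_2^2\le\E M(t)\le C/t^2$ by \eqref{eq:Ngrow}. Also $\|1-M(t)\|_2^2\le t\,\E H(U_1)$, and $\E H(U_1)<\infty$ by Remark \ref{rem:mean}. So the first integral below converges absolutely and in $L^2$. Letting $z\to\infty$, we obtain
\[
\frac{W-nc}{nb}\inlaw\int_{-\infty}^\infty\big(M(e^y)-\one_{\{y<0\}}\big)\dd y=\int_0^1\log\Theta(u)\dd u.
\]
Its variance is positive: apply \eqref{eq:var} with $\nu(\mathrm dt)=t^{-1}\mathrm dt$ on $[e^{-z},e^z]$, and note that the double integral there increases with $z$.

Finally, $W$ is the compensator of the total number of cuts, so
\[
\E(\K-W)^2=\E W\le n(c+Cb)=O(nc).
\]
It remains to check that $nc=o(n^2b^2)$, that is, $nc/D^2\to\infty$. Chebyshev's inequality gives $\eps\le k/D^2$, and we also have $\eps\le c^k/k!\le(ec/k)^k$. Hence $nc/D^2\ge n\eps^{1+1/k}/e$. This tends to infinity, because $1/\eps=O(\sqrt n)$.
\end{proof}

From now on $k\in\N$ is fixed, and $\T_n$ is a Galton--Watson tree conditioned to have $n$ vertices, with ranked degrees $d_1\ge d_2\ge\cdots$.

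\subsection{Arbitrary critical offspring laws}

With the random scale $s(\T_n)$, no assumption on the tail of $\xi$ is needed.

\begin{corollary}
Let $\xi$ be aperiodic with $\E\xi=1$ and $\P(\xi=1)<1$. Every subsequence has a further subsequence along which $(d_i/s(\T_n))_{i\ge1}$ converges in distribution, in the product topology, to a random sequence $\theta$. Along it,
\[
\frac{\K(\T_n)}{n^{1-1/k}s(\T_n)^{1/k}}\inlaw Z_\theta,
\]
where, given $\theta$, the limit has the law in Theorem \ref{thm:deg}.
\end{corollary}

\begin{proof}
For each $j$, the proportion of vertices of degree $j$ tends to $\P(\xi=j)$ in probability \cite[Theorem 7.11]{Jan12}. Since $\P(\xi\ge2)>0$, there is $c>0$ such that $s^2\ge cn$ with probability tending to $1$. Moreover, $n^{-1}\sum_id_i\one_{\{d_i>j\}}\to\E[\xi;\xi>j]$ in probability, because $\E\xi=1$. So $d_1=o_{\rm p}(n)$ and $s^2\le nd_1=o_{\rm p}(n^2)$. When $s>0$, the ratios $d_i/s$ lie in $[0,\sqrt2]$, which gives tightness. Now use Skorokhod's theorem, and apply Theorem \ref{thm:deg} given the degrees.
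\end{proof}

\subsection{Critical Cauchy trees}

Suppose that $\E\xi=1$ and $\P(\xi=j)\sim\ell(j)/j^2$ with $\ell$ slowly varying. Choose $a_n$ with $n\P(\xi>a_n)\to1$, and put $B_n=-n\E[\xi-1;|\xi-1|\le a_n]$. We take the following facts from Kortchemski and Richier \cite[Section 1.3 and Theorem 3]{KR}. Both sequences are regularly varying with index $1$, and $a_n\ll B_n\ll n$. The variable $(S_n+B_n)/a_n$ converges to a $1$-stable law. In $\T_n$, we have $d_1/B_n\to1$ in probability and $d_2=O_{\rm p}(a_n)$.

\begin{corollary}
In this setting, $\K(\T_n)/(n^{1-1/k}B_n^{1/k})$ converges in distribution and with all moments to the variable $Z_{\rm hub}$ in \eqref{eq:hub}.
\end{corollary}

\begin{proof}
Put $\omega=B_n/a_n\to\infty$. We first bound the constant $\chi_n$ in \eqref{eq:AC}. With probability tending to $1$, we have $|S_{n-1}+B_n|\le B_n/2$ and $\max_{i<n}\xi_i<B_n/2$. We then get $S_n=-1$ by requiring $\xi_n=-S_{n-1}$. Summing over the $n$ possible positions of this large value gives $\P(S_n=-1)\ge cn\ell(B_n)/B_n^2$. The local limit theorem gives $\max_i\P(S_{\lfloor n/2\rfloor}=i)=O(1/a_n)$. Since $n\ell(a_n)\sim a_n$, Potter's bound yields $\chi_n=O(\omega^3)$.

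By Karamata's theorem, $n\E[\xi^2;\xi\le za_n]=O(a_n^2)$ for each fixed $z$. This has two consequences.

First, use $e^{-x}\le1-x+x^2$ for $|x|\le1$ and $e^{-x}\le1$ for $x>1$. We obtain $\E e^{-S_n/a_n}\le Ce^\omega$. So \eqref{eq:Chernoff} gives, for $y\ge2$,
\[
\P^*(S_j\le-yB_n)\le C\omega^3e^{-(y-1)\omega}\le C'e^{-y}.
\]
By \eqref{eq:half}, condition (b) of Lemma \ref{lem:transfer} holds.

Second, the sums $Q_j=\sum_{i\le j}\xi_i^2\one_{\{\xi_i\le za_n\}}$ satisfy $\E e^{Q_j/a_n^2}=O(1)$ for $j\le n$. Applying \eqref{eq:AC} to each half, we get
\[
\P^*(Q_n>2\delta B_n^2)=O(\omega^3e^{-\delta\omega^2})\to0
\]
for every $\delta>0$. As $d_2=O_{\rm p}(a_n)$, it follows that $\sum_{i\ge2}d_i^2=o_{\rm p}(B_n^2)$. Thus $s/B_n\to1$ and $d_1/s\to1$ in probability.

Lemma \ref{lem:repeat}, applied given the degrees, and Lemma \ref{lem:mass} now give condition (a), with $M$ as in Remark \ref{rem:hub}. Lemma \ref{lem:transfer} completes the proof.
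\end{proof}

\subsection{Subcritical trees with condensation}

Suppose that $\mu=\E\xi<1$ and $\P(\xi=j)=\ell(j)j^{-1-\zeta}$ for $j\ge1$, with $\zeta>1$ and $\ell$ slowly varying. Then $d_1/n\to1-\mu$ and $d_2/n\to0$ in probability \cite[Theorem 1]{Kor15}. Here $s(\T_n)$ is of order $n$, and so is the number of cuts.

\begin{corollary}
In this setting, let $\varphi(t)=(1-\mu)/(e^t-\mu)$, and let $U$ be uniform on $[0,1]$. Then, with convergence of all moments,
\[
\frac{\K(\T_n)}n\inlaw\int_0^\infty\varphi(\Lambda(x))\one_{\{\varphi(\Lambda(x))>U\}}\dd x.
\]
\end{corollary}

\begin{proof}
Consider a fixed number of initial letters of the word in Lemma \ref{lem:code}. The indicators that they equal the vertex of largest degree converge to independent Bernoulli$(1-\mu)$ trials. With probability tending to $1$, the other letters are distinct, and none of the letters is among $v_1,\dots,v_q$. By \eqref{eq:L}, the variables $L_j$ converge jointly to the times of the $(j+1)$-th successes.

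The gaps between successes are independent with Laplace transform $\varphi$. As in Remark \ref{rem:hub}, Lemma \ref{lem:mass} with $\eps_n=1$ gives $N(\cdot)/n\inlaw\varphi\one_{\{\varphi>U\}}$ in $\M$. Since $\E A(x)/n\le e^{-\Lambda(x)}$, which is integrable, $n^{-1}\int_0^\infty A(x)\dd x$ converges to the stated limit. Finally, $\E(\K-\int_0^\infty A)^2=\E\K\le kn$, so $\K/n$ has the same limit. The moments converge because $\K/n\le k$.
\end{proof}

\end{document}
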